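# Automorphisms of hyperkähler varieties modulo primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an arithmetic counterpart of Oguiso's density theorem. Every hyperkähler variety with $b_2\ge 5$ over a number field acquires an automorphism of positive entropy modulo infinitely many primes. If the transcendental lattice has odd rank, this happens for a set of primes of density one, and for all but finitely many primes when the Picard number is at least two. The proof uses no information about the deformation type. It rests on a bound for the walls of the ample cone in positive characteristic, which we obtain by lifting rational curves, and on a sieve for Frobenius elements.

## 1. Introduction

In this paper we describe the primes at which a hyperkähler variety over a number field has an automorphism of positive entropy. Let $X$ be a smooth projective variety over a number field $K\subset\mathbb C$ such that $X_{\mathbb C}$ is a hyperkähler (irreducible holomorphic symplectic) manifold. K3 surfaces are included. We fix a smooth projective model of $X$ over an open subset of $\operatorname{Spec}\mathcal O_K$ and write $X_{\mathfrak p}$ for its *geometric* fibre at a prime $\mathfrak p$.

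For a smooth projective variety $Y$ over an algebraically closed field, $N(Y)$ is the group of divisors modulo numerical equivalence and $\rho(Y)$ is its rank. We say that $Y$ has *positive entropy* if some biregular automorphism of $Y$ has an eigenvalue of modulus $>1$ on $N(Y)$. Otherwise $Y$ has *zero entropy*. Positive entropy implies that $\operatorname{Aut}(Y)$ is infinite.

**Theorem 1.1.** *Assume that $b_2(X)\ge5$, and put $\rho=\rho(X_{\bar K})$ and $r=b_2(X)-\rho$. The set $\Sigma$ of primes $\mathfrak p$ such that $X_{\mathfrak p}$ has positive entropy is infinite. More precisely:*

1. *If $X_{\bar K}$ has positive entropy, or if $r$ is odd and $\rho\ge2$, then $\Sigma$ contains all but finitely many primes.*
2. *If $r$ is odd and $\rho=1$, then $\Sigma$ has density one.*
3. *If $r$ is even and $X_{\bar K}$ has zero entropy, then $\Sigma$ differs by a finite set from the set of primes with $\rho(X_{\mathfrak p})>\rho$.*

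For example, a quartic surface of Picard number one has no non-trivial automorphisms, yet its reductions have positive entropy for 100% of the primes.

The main difficulty is to construct automorphisms in characteristic $p$. The number of primes we discard must be finite, while the degrees of the automorphisms, and of the curves that could obstruct them, grow with $p$. We therefore need a statement that is uniform in the Néron–Severi lattice. Here $q$ is the Beauville–Bogomolov–Fujiki (BBF) form; the remaining terms are defined in Sections 1.1 and 1.2.

**Theorem 1.2.** *Let $\mathcal X\to S$ be a complete family of polarized hyperkähler varieties with $b_2\ge5$. There is an integer $B$ such that the following holds for all but finitely many $\mathfrak p$ and for every fibre $Y$ over an $\bar{\mathbb F}_{\mathfrak p}$-point of $S$.*

1. *Every nef class $L\in N(Y)_{\mathbb R}$ with $q(L)>0$ that is not ample is orthogonal to some $\delta\in N(Y)$ with $-B\le q(\delta)<0$.*
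2. *The group $\operatorname{Aut}(Y)$ has a rational polyhedral fundamental domain on $\operatorname{Nef}(Y)^+$.*
3. *If $\rho(Y)\ge3$ and $Y$ has zero entropy, then $|\operatorname{disc}N(Y)|\le 64B^{\rho(Y)}$.*

No condition is imposed on the height of $Y$. In particular, $Y$ may be supersingular. Theorem 1.1 has the following consequence, in which the family is allowed to be isotrivial.

**Corollary 1.3.** *Let $Z$ be an integral scheme, flat and of finite type over $\mathbb Z$. Consider a smooth projective family over $Z$ whose geometric generic fibre is hyperkähler with $b_2\ge5$. Then the closed points whose geometric fibre has positive entropy are Zariski dense in $Z$.*

Over $\mathbb C$, Oguiso [Og] proved that a non-isotrivial family of projective K3 surfaces has a dense set of fibres with infinite automorphism group. This was extended to birational automorphisms of the known hyperkähler types in [DORV], and to all types with $b_2\ge6$ by Amerik, Soldatenkov and Verbitsky [ASV]. Birational maps of positive entropy were obtained in [DOORV]. We follow the plan of [ASV], which combines a finiteness theorem for lattices of rank at least three with binary lattices that represent no small negative integers.

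For K3 surfaces, the cone theorem in odd characteristic is due to Lieblich and Maulik [LM], the lattices of zero entropy were classified in [BM] and [Yu], and supersingular surfaces of positive entropy were studied in [EO]. To our knowledge, part 2 of Theorem 1.1 is new even for K3 surfaces. When $r$ is even, the infinitude of $\Sigma$ uses the theorem on Picard rank jumps of Shankar, Shankar, Tang and Tayou [SSTT], [Ta].

**Remark 1.4.** We do not treat $b_2\le4$, and our finite sets of exceptional primes are not effective. Flatness over $\mathbb Z$ cannot be replaced by non-isotriviality in Corollary 1.3. Indeed, elliptic K3 surfaces of height $10$ move in positive-dimensional families [Ar]. By Artin's inequality $\rho\le22-2\cdot\mathrm{height}$, their Néron–Severi lattice is the hyperbolic plane, so their automorphism groups are finite.

### 1.1 Lattices and cones

Let $N$ be an integral lattice of signature $(1,\rho-1)$ with form $q$. Let $\mathcal C\subset N_{\mathbb R}$ be a component of $\{q>0\}$, and let $O^+(N)$ be its stabilizer. For a closed convex cone $\mathcal P\subset\bar{\mathcal C}$, we write $\mathcal P^+$ for the convex hull of its rational points.

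A *$B$-wall* is a hyperplane $\delta^\perp$ with $\delta\in N$ and $-B\le q(\delta)<0$. The $B$-walls are locally finite in $\mathcal C$. An element of $O^+(N)$ is *loxodromic* if it has an eigenvalue $>1$. The corresponding eigenvector spans an irrational isotropic ray.

We use three standard facts.

* **(L1)** There is a rational polyhedral cone $\Pi_0$ with $O^+(N)\Pi_0=\bar{\mathcal C}^+$. If $\Pi,\Pi'\subset\bar{\mathcal C}^+$ are rational polyhedral, only finitely many sets occur as $g\Pi\cap\Pi'$ with $g\in O^+(N)$ [Lo, §§3–4].
* **(L2)** Only finitely many $B$-walls meet the interior of a rational polyhedral cone in $\bar{\mathcal C}^+$ [MY, Prop. 3.4].
* **(L3)** Suppose that $\Gamma\subset O^+(N)$ preserves a cone $\mathcal P$ with non-empty interior, and that $\Gamma\Pi=\mathcal P^+$ with $\Pi$ rational polyhedral. Then $\Gamma$ has a rational polyhedral fundamental domain on $\mathcal P^+$ [Lo, 4.1 and 4.14].

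### 1.2 Families of polarized hyperkähler varieties

Let $\mathcal O$ be the localization of $\mathcal O_K$ at a non-zero integer. A *complete family* is a smooth projective morphism $\mathcal X\to S$ of relative dimension $2n$, with a relatively ample class $h$, satisfying the following conditions:

* $S$ is smooth and of finite type over $\mathcal O$, with geometrically connected fibres;
* the complex fibres of $\mathcal X$ are hyperkähler;
* the period map from $S_{\mathbb C}$ to the $h$-polarized period domain is a submersion.

Every $X$ as above is the fibre over a $K$-point of such a family. To see this, spread out a neighbourhood of $X$ in its Hilbert scheme for a high power of a polarization, and use unobstructedness and the local Torelli theorem. We freely discard finitely many primes of $\mathcal O$. Thus we may assume that they are all unramified, and that every fibre has trivial canonical bundle, $h^1(\mathcal O)=0$ and $h^2(\mathcal O)=1$.

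Fix a prime $\ell$ invertible in $\mathcal O$, and write $H^2(Y)=H^2(Y,\mathbb Q_\ell(1))$. On complex fibres the BBF form has the following properties [Hu], [Bo].

* **(H1)** $\alpha^{2n}=c\,q(\alpha)^n$ for a constant $c>0$.
* **(H2)** If $q(\alpha)=0$, then $\alpha^{n+1}=0$.
* **(H3)** $\chi(L)$ is a fixed polynomial in $q(L)$.

By (H1), $q(\alpha)$ is a fixed rational combination of $\alpha^2h^{2n-2}$ and $(\alpha h^{2n-1})^2$. This formula defines $q$ on $H^2(Y)$ for every geometric fibre $Y$. Properties (H1)–(H3) persist by smooth proper base change, also with $\bar{\mathbb Q}_\ell$-coefficients. We rescale $q$ once so that it is integral on all the $N(Y)$.

By the Hodge index theorem, $N(Y)$ has signature $(1,\rho(Y)-1)$. By (H1), the ample cone lies in $\mathcal C$ and automorphisms preserve $q$.

We also need the theorem of Amerik and Verbitsky on MBM classes [AV1], [AV2], [AV3].

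* **(H4)** If $b_2\ge5$, there is an integer $B$ such that parts 1 and 2 of Theorem 1.2 hold for all fibres over $S(\mathbb C)$.

From now on $B$ denotes this integer.

Let $k=\bar{\mathbb F}_{\mathfrak p}$, of characteristic $p$, and let $Y$ be the fibre over $s\in S(k)$. Let $A\simeq W(k)[[t_1,t_2,\dots]]$ be the completed strict local ring of $S$ at $s$. A *lift* of $Y$ is the geometric generic fibre $Y'$ over a local domain of characteristic zero that receives a local homomorphism from $A$. The lifts we use may be regarded as fibres over $S(\mathbb C)$. Specialization identifies $H^2(Y')$ with $H^2(Y)$, embeds $N(Y')$ in $N(Y)$, and takes curves to effective $1$-cycles.

**Lemma 1.5.** *After discarding finitely many primes, the following holds. Let $\mathfrak q\subset A$ be a prime of height at most one. Suppose that, over some extension of $\operatorname{Frac}(A/\mathfrak q)$, the fibre has a divisor whose class is not a multiple of $h$, or a curve whose class is not a multiple of $q(h,\cdot)$. Then $p\notin\mathfrak q$.*

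*Proof.* On a finite cover of $S_{\mathbb C}$, the classes in $h^\perp$ with finite monodromy orbit form a constant Hodge substructure, by the theorem of the fixed part. The very general Hodge structure $h^\perp$ is irreducible and varies, so this substructure is zero.

For all but finitely many $\mathfrak p$, the geometric monodromy group of $H^2$ on $S_k$ is conjugate to the one on $S_{\mathbb C}$ [Ka, 8.18.2]. Hence on the geometric generic fibre over $S_k$ only the multiples of $h$ have finite Galois orbit. The same holds in the dual space, since $q$ is invariant.

If $p\in\mathfrak q$, then $\mathfrak q=pA$, and this prime lies over the generic point of $S_k$. Every divisor or curve class there is represented over a finite extension of $k(S_k)$, so it has finite Galois orbit. This is a contradiction. ∎

## 2. Ample cones in positive characteristic

Throughout this section $Y$ is a fibre over $k=\bar{\mathbb F}_{\mathfrak p}$, as in Section 1.2.

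### 2.1 Rational curves on the boundary of the nef cone

The next result replaces the cone and contraction theorems. Its proof combines Frobenius adjunction with bend and break, a method due to Cascini, Tanaka and Xu [CTX].

**Proposition 2.1.** *Let $L\in N(Y)_{\mathbb R}$ be nef and big but not ample. Then $Y$ contains a rational curve $R$ with $L\cdot R=0$.*

*Proof.* By [Bi, Theorem 1.4], the augmented base locus $\mathbf B_+(L)$ is the union of the subvarieties on which $L$ is not big. It is non-empty and different from $Y$. Let $Z$ be an irreducible component and put $m=\dim Z>0$. Then $L|_Z$ is not big. Otherwise the subvarieties just mentioned would lie in $\mathbf B_+(L|_Z)$ or in other components, and could not cover $Z$.

After rescaling $L$, we may write $L=D+E$, where $E$ is an ample $\mathbb R$-divisor and $D$ is a Cartier divisor whose base ideal $\mathfrak b$ has zero set $\mathbf B_+(L)$. Let $\mathfrak m$ be the maximal ideal of the regular local ring $\mathcal O_{Y,Z}$. In this ring $\mathfrak m^a\subset\mathfrak b\subset\mathfrak m$ for some $a$. Choose an ample divisor $H$ such that $I_Z(H)$ is globally generated.

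*Step 1: an adjunction inequality.* For $Q=p^e$, let $\nu$ be maximal with $\mathfrak b^\nu\not\subset\mathfrak m^{[Q]}$. Then
$$\lfloor (Q-1)/a\rfloor\le\nu\le 2n(Q-1).$$
Choose a section $w_0$ of $\mathfrak b^\nu(\nu D)$ that is not in $\mathfrak m^{[Q]}$. We have $\mathfrak m^aw_0\subset\mathfrak m^{[Q]}$. Multiplying $w_0$ by $j<a$ suitable sections of $I_Z(H)$, we get a section $w$ of $\nu D+jH$ with
$$w\notin\mathfrak m^{[Q]},\qquad \mathfrak m w\subset\mathfrak m^{[Q]}.$$

Since $K_Y=0$, duality for Frobenius turns $w$ into a map
$$\varphi\colon F^e_*\mathcal O_Y(-\nu D-jH)\to\mathcal O_Y.$$
By Fedder's lemma [Fe], the two conditions on $w$ say that $\varphi$ preserves $I_Z$ and induces a non-zero map $\varphi_Z$ on $Z$. Both assertions can be checked at the generic point of $Z$.

The map $\varphi_Z$ extends to the normalization $\tilde Z$. To see this, work locally and let $\mathfrak c$ be the conductor. For $x\in\mathfrak c$ and $y\in\mathcal O_{\tilde Z}$ we have $y\varphi_Z(x)=\varphi_Z(y^Qx)\in\mathcal O_Z$. Hence $\varphi_Z(\mathfrak c)\subset\mathfrak c$. It follows that $\mathfrak c\,\varphi_Z(y)\subset\mathfrak c$, so $\varphi_Z(y)$ is integral.

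Duality on the smooth locus of $\tilde Z$ now shows that $(1-Q)K_{\tilde Z}+\nu D+jH$ is effective. Let $Q\to\infty$ along a subsequence on which $\nu/Q\to\kappa>0$. For every ample class $\gamma$ on $\tilde Z$ we obtain
$$K_{\tilde Z}\cdot\gamma^{m-1}\le\kappa\,(L-E)\cdot\gamma^{m-1}.\tag{2.1}$$

*Step 2: bend and break.* Let $b<m$ be the numerical dimension of $L|_Z$, and take $\gamma=L+\epsilon H$. Then $L\cdot\gamma^{m-1}\le\gamma^m=O(\epsilon^{m-b})$, while $E\cdot\gamma^{m-1}$ is at least a positive constant times $\epsilon^{m-1-b}$.

Approximate $\gamma$ by a rational ample class, and take a general complete intersection curve $C$ for a multiple of that class. It lies in the smooth locus of $\tilde Z$. For small $\epsilon$, inequality (2.1) gives
$$K_{\tilde Z}\cdot C<0,\qquad \frac{(L+\epsilon H)\cdot C}{-K_{\tilde Z}\cdot C}=O(\epsilon).$$
By the Miyaoka–Mori theorem [Ko, II.5.8], there is a rational curve $R_\epsilon$ on which the degree of $L+\epsilon H$ is at most $2m$ times this ratio.

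Thus $H\cdot R_\epsilon$ is bounded and $L\cdot R_\epsilon\to0$. Curves of bounded degree have only finitely many numerical classes, so $L\cdot R_\epsilon=0$ for small $\epsilon$. ∎

### 2.2 Families of minimal rational curves

In characteristic zero, minimal rational curves on a hyperkähler manifold move in families of dimension $2n-2$ [Ra], [AV1]. The usual proof of the upper bound pulls back the symplectic form, and it fails for inseparable families. We use (H2) instead.

**Proposition 2.2.** *Let $U\to V$ be a smooth family of rational curves over an irreducible projective variety. Let $e\colon U\to Y$ map each fibre birationally onto its image, with distinct fibres having distinct images. Then $\dim V\le2n-2$.*

*Proof.* Put $Z=e(U)$ and $m=\dim Z$. Let $\Theta\subset H^2(Y)\otimes\bar{\mathbb Q}_\ell$ be the hyperplane of classes of degree zero on these curves. For $t\in\Theta$, the Leray spectral sequence shows that $e^*t$ is pulled back from $V$. Hence the two evaluation maps $e_1,e_2\colon U\times_VU\to Z$ satisfy $e_1^*t=e_2^*t$.

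By bend and break [Ko, II.5.5], only finitely many of the curves pass through two distinct points. So the image of $(e_1,e_2)$ has dimension $\dim V+2$. Every fibre of its second projection has dimension at least $f=\dim V+2-m$.

Let $Z_0\subset Z$ be the intersection of $Z$ with $f$ general hyperplanes. It meets each of these fibres, so $e_2\colon e_1^{-1}(Z_0)\to Z$ is surjective. On $e_1^{-1}(Z_0)$ we have $e_2^*t^j=e_1^*t^j=0$ for $j>\dim Z_0$. Therefore $t^jh^{m-j}\cdot Z=0$ for all such $j$. In terms of the polynomial $P(\alpha)=\alpha^m\cdot Z$, this says that
$$\deg_t P(h+t)\le\dim Z_0=2m-\dim V-2.\tag{2.2}$$

Suppose that $m>n$. If $q(\alpha)=0$, then (H2) gives $P(\alpha+\epsilon\beta)=O(\epsilon^{m-n})$ for every $\beta$. So $q^{m-n}$ divides $P$. The polynomial $P(h+t)$ is non-zero because $P(h)>0$. The polynomial $q(h+t)$ has degree two, because $q$ does not vanish on a hyperplane. Hence
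$$\deg_tP(h+t)\ge2(m-n).$$
This inequality is trivial when $m\le n$. Comparing it with (2.2) gives $\dim V\le2n-2$. ∎

**Proposition 2.3.** *In the situation of Proposition 2.1, there are a lift $Y'$ and a curve $R'\subset Y'$ whose specialization has degree zero on $L$.*

*Proof.* Among the rational curves of $L$-degree zero, choose $R$ with $h\cdot R$ minimal. Let $u\colon\mathbb P^1\to Y$ be its normalization.

Since $L$ is nef, minimality forces every genus zero stable map in the numerical class of $R$ to be a birational map from $\mathbb P^1$ onto its image. These maps have no automorphisms, so they form a projective scheme with a universal family [AO]. Proposition 2.2 then gives
$$\dim_{[u]}\operatorname{Mor}(\mathbb P^1,Y)\le2n+1.$$

Let $\mathcal B$ be the local ring of $\operatorname{Mor}_A(\mathbb P^1,\mathcal X_A)$ at $[u]$. By [Ko, II.1.7], it has a quotient domain $\mathcal B'$ of dimension at least $\dim A+2n$. If $\mathfrak q$ is the kernel of $A\to\mathcal B'$, then
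$$\dim A+2n\le\dim\mathcal B'\le\dim A/\mathfrak q+2n+1.$$
So $\mathfrak q$ has height at most one.

The class of $R$ is not a multiple of $q(h,\cdot)$, because $L\cdot R=0$ and $q(h,L)>0$. By Lemma 1.5, $\mathcal B'$ has characteristic zero. Its geometric generic point gives $Y'$ and $R'$. ∎

### 2.3 Polarizations of a given degree

We next construct automorphisms by counting projective models over a finite field. This avoids any Torelli theorem in characteristic $p$. Birational boundedness was used for other finiteness questions in [Ch2]. The following lemma is a version of the first step in Matsusaka's big theorem (compare [LiM]), and we prove it using initial monomials.

**Lemma 2.4.** *Let $P(j)=vj^d/d!+\cdots$ be a polynomial of degree $d$ with $v>0$. There is an integer $m$ with the following property. If $L$ is ample on a smooth projective $d$-fold over $k$, with $L^d=v$ and $h^0(jL)\ge P(j)$ for all $j\ge1$, then $|mL|$ defines a birational map.*

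*Proof.* All constants below depend only on $P$. Let $W_j$ be the image of the map $\phi_j$ given by $|jL|$. If $\dim W_j=i$, then
$$h^0(jL)\le\deg W_j+i\le j^iv+i.$$
So $\phi_{j_0}$ is generically finite for some constant $j_0$.

Choose a point $x$ at which $\phi_{j_0}$ is defined and quasi-finite. Given $D\in|jL|$, intersect it successively with $d-1$ general members of $|j_0L|$ through $x$, discarding at each step the components that miss $x$. This gives $\operatorname{mult}_xD\le Cj$ with $C=j_0^{d-1}v$.

Let $S_j\subset\mathbb Z^d$ be the set of exponents of the lowest monomials of the sections of $jL$ at $x$, for a graded monomial order. Then $|S_j|=h^0(jL)$ and $S_j\subset[0,Cj]^d$.

Let $G$ be the group generated by the differences of elements of $S_j$. Among the elements of $G$ whose first $i-1$ coordinates vanish, the $i$-th coordinates form a group $g_i\mathbb Z$ with $g_i\ge0$. We have
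$$P(j)\le|S_j|\le\prod_{g_i\ne0}(1+Cj/g_i).$$
So for $j$ larger than a constant, all the $g_i$ are non-zero and bounded by a constant.

The box $\Phi=\prod[0,g_i)$ is a fundamental domain for $G$. Put $\iota=\prod g_i$ and let $\Delta$ be the convex hull of $S_j$. Then
$$\iota|S_j|\le\operatorname{vol}(\Delta+\Phi)\le\operatorname{vol}\Delta+O(j^{d-1}).$$

The Hilbert function of $W_j$ in degree $a$ is at least the size of the $a$-fold sumset of $S_j$. By [Kh], this size is asymptotic to $a^d\operatorname{vol}(\Delta)/\iota$. Hence
$$\deg W_j\ge d!\operatorname{vol}(\Delta)/\iota\ge vj^d-O(j^{d-1}).$$
On the other hand, $\deg\phi_j\cdot\deg W_j\le vj^d$. Thus $\deg\phi_j=1$ once $j$ exceeds a constant. ∎

**Proposition 2.5.** *The ample classes in $N(Y)$ of a given square form finitely many $\operatorname{Aut}(Y)$-orbits.*

*Proof.* Put $d=2n$. We may ignore the multiples of $h$. Let $L$ be an ample line bundle of the given square whose class is not a multiple of $h$.

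Since $h^1(\mathcal O_Y)=0$ and $h^2(\mathcal O_Y)=1$, the locus in $\operatorname{Spec}A$ to which $L$ deforms is defined by one equation [De, §1]. By Lemma 1.5, $L$ extends to a lift of $Y$. Kodaira vanishing and semicontinuity give $h^0(jL)\ge\chi(jL)$. By (H1) and (H3), the number $v=L^d$ and the polynomial $\chi(jL)$ do not depend on $L$. By Lemma 2.4, $|mL|$ is birational for some $m$ independent of $L$.

The group $\operatorname{Pic}(Y)$ is finitely generated, so $Y$ and all its line bundles are defined over one finite field. The images of the maps $\phi_{|mL|}$ are defined over this field, and they have bounded degree in projective spaces of bounded dimension. So there are only finitely many of them. It therefore suffices to consider those $L$ with the same image as a fixed $L_0$. Put
$$\psi_L=\phi_{|mL_0|}^{-1}\circ\phi_{|mL|}\colon Y\dashrightarrow Y.$$

Any birational self-map of $Y$ is an isomorphism in codimension one. Indeed, it preserves the volume form up to a scalar. On its normalized graph, the pullback of this form vanishes exactly along the exceptional divisors of either projection, so the two projections have the same exceptional divisors.

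The mobile part $M_0$ of $|mL_0|$ is big, so $cM_0-h$ is effective for some integer $c$. Since $\psi_L^*M_0$ is the mobile part of $|mL|$, the class $cmL-\psi_L^*h$ is effective. On the graph of $\psi_L$, put
$$a_i=(p_1^*L)^{d-i}(p_2^*h)^i.$$
Then $a_0=v$ and $a_1\le cmv$. The Khovanskii–Teissier inequalities give
$$(\psi_L)_*L\cdot h^{d-1}=a_{d-1}\le a_1^{d-1}/a_0^{d-2}.$$

So the big classes $(\psi_L)_*L$ have bounded degree, and they form a finite set. If two of them coincide, say for $L$ and $L'$, then $\psi_{L'}^{-1}\psi_L$ is an isomorphism in codimension one that takes the ample class $L$ to the ample class $L'$. Such a map is an automorphism. ∎

## 3. Néron–Severi lattices of the reductions

### 3.1 Cones of zero entropy

The walls of a nef cone need not be mirrors of integral reflections, so the finiteness theorem for reflective lattices used in [ASV] does not apply. Nikulin's method of narrow parts [Ni] still works, and we apply it to a two-dimensional face.

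**Proposition 3.1.** *Let $\mathcal P\subset\bar{\mathcal C}$ be a closed convex cone with non-empty interior, preserved by $\Gamma\subset O^+(N)$. Assume that $\Gamma\Pi=\mathcal P^+$ with $\Pi$ rational polyhedral, and that $\Gamma$ has no loxodromic element.*

1. *Every isotropic ray in $\mathcal P$ is rational.*
2. *If $\rho\ge3$ and $\partial\mathcal P\cap\mathcal C$ is contained in the union of the $B$-walls, then $|\operatorname{disc}N|\le64B^\rho$.*

*Proof.* A discrete group of hyperbolic isometries without loxodromic elements is finite or parabolic. If $\Gamma$ is finite, then $\mathcal P$ is rational polyhedral.

If $\Gamma$ is parabolic, it fixes a primitive isotropic vector $e\in N$. In the upper half-space model with $e$ at infinity, $\Gamma$ acts properly by Euclidean isometries, and $\Pi$ has bounded horizontal projection. So the translates of $\Pi$ are locally finite away from $e$. It follows that $\mathcal P$ is locally rational polyhedral away from $e$, and that its facets form finitely many $\Gamma$-orbits. This proves part 1.

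*Choice of a polygon.* By part 1, a face of $\mathcal P$ of dimension at least three that meets $\mathcal C$ has a facet meeting $\mathcal C$. Hence $\mathcal P$ has a three-dimensional face $F$ meeting $\mathcal C$. Its span is the orthogonal complement of independent vectors $\delta_1,\dots,\delta_{\rho-3}$ defining $B$-walls, and these vectors span a negative definite space.

We view $F$ as a polygon in the hyperbolic plane. Its boundary contains no arc at infinity. Each side has an inward normal $u$ in the span of $F$, normalized by $q(u)=-1$. This normal is proportional to the projection $\bar\delta$ of a vector $\delta$ defining a $B$-wall, and $-B\le q(\bar\delta)<0$.

If $F$ has finitely many sides, let $o$ be an interior point of $F$. Otherwise the sides accumulate at $e$, so $e\in F$, and we put $o=e$. In the second case both $q(\delta,e)$ and $q(\bar\delta)$ take finitely many values. So in both cases there is a side whose normal $u_2$ maximizes $t=q(u_2,o)$, and $t>0$.

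In the second case neither end of this side is $e$. Hence the side always has two neighbours, with normals $u_1$ and $u_3$. The ends are distinct, so $u_1,u_2,u_3$ are linearly independent. Put
$$a=q(u_1,u_2),\qquad b=q(u_2,u_3),\qquad c=q(u_1,u_3).$$
Adjacent sides meet, possibly at infinity, so $|a|,|b|\le1$. The half-planes of two distinct sides are not nested, so $c\ge-1$.

*The bound $c\le7$.* Suppose that $c>1$, and put $\xi=2/(c-1)$. Choose $z$ in the span of $F$, orthogonal to $u_1$ and $u_3$, with $q(z)=-1$. Writing $x_i=q(x,u_i)$ and $x_z=q(x,z)$, we have on this span
$$q(x,y)=\frac{x_1y_1+x_3y_3+c(x_1y_3+x_3y_1)}{c^2-1}-x_zy_z .$$
We know that $0\le o_1,o_3\le t$ and $|a|,|b|\le 1$. So $q(o)\ge0$ gives $o_z^2\le\xi t^2$, and $q(u_2)=-1$ gives $(u_2)_z^2\le1+\xi$. Therefore
$$t=q(u_2,o)\le\xi t+t\sqrt{\xi(1+\xi)}.$$
This forces $\xi\ge1/3$, that is, $c\le7$.

The Gram determinant of $u_1,u_2,u_3$ is $-1+a^2+b^2+c^2+2abc$, which is positive and at most $64$. By Hadamard's inequality, the Gram determinant of the $\delta_i$ has absolute value at most $B^{\rho-3}$. So the $\delta_i$, together with the three wall vectors of our sides, span a finite index sublattice of $N$ whose discriminant has absolute value at most $64B^\rho$. ∎

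### 3.2 The Picard number of a reduction

We return to $X/K$. Let $T\subset H^2(X_{\mathbb C},\mathbb Q(1))$ be the transcendental part, of dimension $r$. We use the following results of André [An], each valid after a finite extension of $K$.

* The Kuga–Satake abelian variety $A_T$ is defined over $K$, and the embeddings $T\otimes\mathbb Q_\ell\subset\operatorname{End}H^1(A_T,\mathbb Q_\ell)$ are Galois equivariant for all $\ell$.
* A Hodge morphism between the transcendental parts of hyperkähler varieties over $K$ is Galois equivariant.
* The $\ell$-adic Galois image is open in the Mumford–Tate group of $T$.

The next statement is the Tate conjecture for divisors. For even BBF forms it is due to Charles [Ch1]. In general it follows from Madapusi Pera's argument for K3 surfaces, which we recall.

**Proposition 3.2.** *For all but finitely many $\mathfrak p$, the number $\rho(X_{\mathfrak p})$ equals the number of Frobenius eigenvalues on $H^2(X_{\mathfrak p})$ that are roots of unity. In particular, $\rho(X_{\mathfrak p})\equiv b_2\pmod2$.*

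*Proof.* Put $X$ in a complete family. After extending $K$ and passing to a finite étale cover of $S$, the Kuga–Satake abelian scheme of $h^\perp$ is defined over $S_K$, compatibly with the $\ell$-adic sheaves [An, 8.4.3]. The GSpin Shimura variety of $h^\perp$ is finite over a Siegel modular variety, so the period map to it is also defined over a number field. After discarding finitely many primes, it extends to a map from $S$ to the smooth integral model of [MP1].

By [MP2, Theorem 6.4], the special endomorphisms at a point over $\bar{\mathbb F}_{\mathfrak p}$ span the subspace of $h^\perp$ fixed by a power of Frobenius. The $\ell$-independence assumption in that theorem holds by [Ki].

The locus in $\operatorname{Spec}A$ to which a non-zero special endomorphism deforms is defined by one equation [MP1, §5]. The proof of Lemma 1.5 shows that no component of this locus lies in characteristic $p$, since an endomorphism also gives a class with finite Galois orbit. So the endomorphism extends to a lift. There it is a rational $(1,1)$-class, hence the class of a $\mathbb Q$-divisor.

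Thus $N(X_{\mathfrak p})\otimes\mathbb Q_\ell$ is the whole subspace fixed by a power of Frobenius. Since $q$ is non-degenerate on it, no root of unity occurs as an eigenvalue on its orthogonal complement. The remaining eigenvalues come in pairs $\lambda,\lambda^{-1}$. ∎

The characteristic polynomial of Frobenius is independent of $\ell$, so the conclusion holds for every $\ell\ne p$.

**Proposition 3.3.** *There are infinitely many $\mathfrak p$ with $\rho(X_{\mathfrak p})>\rho(X_{\bar K})$.*

*Proof.* By Proposition 3.2, we need infinitely many $\mathfrak p$ at which Frobenius has a root of unity as an eigenvalue on $T\otimes\mathbb Q_\ell$.

Suppose that $r\ge5$. The variety $A_T$ gives a point over a number field of the GSpin Shimura variety of a maximal lattice in $T$, and this point lies on no special divisor. By the theorem of [SSTT], in the form proved in [Ta, §4] without a good reduction hypothesis, such a point acquires a non-zero special endomorphism modulo infinitely many primes. This gives the required eigenvalue.

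Suppose that $r\le4$. An even lattice in $T$ embeds primitively in the K3 lattice, so $T$ is Hodge isometric to the transcendental part of a complex projective K3 surface. The Kuga–Satake variety of this surface is isogenous to a power of $A_T$. The Kuga–Satake map is quasi-finite and defined over a number field [Ri], so the surface is defined over $\bar{\mathbb Q}$. Now apply [Ta, Theorem 1.1], which is the proposition for K3 surfaces, and André's equivariance. ∎

### 3.3 Binary lattices and Frobenius elements

In [ASV], quadratic non-residues are used to construct binary lattices that represent no small negative integers. We show that the same local obstruction occurs for almost all reductions.

**Proposition 3.4.** *Assume that $\rho(X_{\bar K})=1$ and that $b_2\ge6$ is even. Then the following holds for a set of primes of density one: either $\rho(X_{\mathfrak p})\ge4$, or $N(X_{\mathfrak p})$ has rank two and contains no non-zero $\delta$ with $-B\le q(\delta)\le0$.*

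*Proof.* Here $T=h^\perp$ has odd dimension $r\ge5$. By [Za], the field $E=\operatorname{End}_{\rm Hdg}(T)$ is totally real of odd degree, and the Mumford–Tate group is $SO(T)$ if $E=\mathbb Q$.

Suppose that $E\ne\mathbb Q$. A power of Frobenius preserves the $[E:\mathbb Q]\ge3$ mutually orthogonal eigenspaces of $E$. Each has odd dimension, so each contributes an eigenvalue $\pm1$. By Proposition 3.2, $\rho(X_{\mathfrak p})\ge4$ for all but finitely many $\mathfrak p$.

Now assume that $E=\mathbb Q$. For large $\ell$, the lattice $T_\ell=h^\perp\subset H^2(X_{\bar K},\mathbb Z_\ell(1))$ is unimodular. Let $\Omega_\ell\subset SO(T_\ell)$ be the kernel of the spinor norm. The Mumford–Tate conjecture holds for $A_T$, because it holds for $T$.

By [CM, Theorem A], for large $\ell$ the Galois image for $A_T$ contains the commutator subgroup of $\operatorname{GSpin}(T_\ell)$. By [Se], the $\ell$-adic images become independent over a finite extension of $K$. Hence, for some $\ell_0$,
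$$\operatorname{im}\Big(\operatorname{Gal}(\bar K/K)\to\prod_{\ell\ge\ell_0}O(T_\ell)\Big)\supset\prod_{\ell\ge\ell_0}\Omega_\ell.\tag{3.1}$$

*Good elements.* For $g\in O(T_\ell)$, put $g^+=\det(g)\,g\in SO(T_\ell)$. Call $g$ *good* if both of the following hold:

* the fixed space of $g^+$ modulo $\ell$ is a line;
* $g^+$ fixes, modulo $\ell^2$, a primitive vector $v$ with $\operatorname{ord}_\ell q(v)=1$.

This condition is invariant under conjugation and depends only on $g$ modulo $\ell^2$. Since $r$ is odd, $g^+$ fixes a primitive vector $v_0\in T_\ell$. If $g$ is good, the fixed module modulo $\ell^2$ is cyclic. It is then generated by $v_0$, and so $\operatorname{ord}_\ell q(v_0)=1$.

We claim that there is $\kappa>0$ such that, for large $\ell$, the good elements have relative measure at least $\kappa/\ell$ in every coset of $\Omega_\ell$. It suffices to treat the two cosets in $SO(T_\ell)$. Put $D=\dim SO_r$.

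There are $\gg\ell^{r-2}$ isotropic lines modulo $\ell$. Each has $\ell^{r-1}-\ell^{r-2}$ lifts modulo $\ell^2$ that are not isotropic. So there are $\gg\ell^{2r-3}$ lines modulo $\ell^2$ spanned by a primitive $v$ with $\operatorname{ord}_\ell q(v)=1$.

The stabilizer $G_v$ of such a vector is smooth over $\mathbb Z_\ell$, of relative dimension $D-r+1$. Its special fibre is the connected group $SO_{r-2}\ltimes\mathbb G_a^{r-2}$, which contains a regular unipotent element of $SO_r$. Hence the elements with fixed space larger than a line form a proper subvariety of bounded degree. They make up a fraction $O(1/\ell)$ of $G_v(\mathbb F_\ell)$.

The spinor norm is non-trivial on $SO_{r-2}(\mathbb F_\ell)$. So each coset contains $\gg\ell^{2(D-r+1)}$ good elements of $G_v(\mathbb Z/\ell^2)$. A good element determines its line. Each coset therefore contains $\gg\ell^{2D-1}$ good elements modulo $\ell^2$, out of $O(\ell^{2D})$. This proves the claim.

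*The sieve.* Let $\mathcal L$ be the set of large primes $\ell\equiv-1\pmod{8\,q(h)\,B!}$. By quadratic reciprocity, $-m\,q(h)$ is a non-residue modulo $\ell$ for $\ell\in\mathcal L$ and $1\le m\le B$.

Let $\mathcal L_0\subset\mathcal L$ be finite. By (3.1), the Galois image is a union of cosets of $\prod\Omega_\ell$, and on each coset the components are independent. By Chebotarev's theorem, the primes $\mathfrak p$ whose Frobenius is good at no $\ell\in\mathcal L_0$ have density at most
$$\prod_{\ell\in\mathcal L_0}(1-\kappa/\ell).$$
This product can be made arbitrarily small, because $\sum_{\ell\in\mathcal L}1/\ell$ diverges. So for a set of primes of density one, Frobenius is good at some $\ell\in\mathcal L$ different from $p$.

Take such a prime $\mathfrak p$. By Proposition 3.2, we may assume that $\rho(X_{\mathfrak p})$ is even. If it equals two, then
$$N(X_{\mathfrak p})\otimes\mathbb Q_\ell=\mathbb Q_\ell h\oplus\mathbb Q_\ell v_0,$$
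since $v_0$ is fixed by the square of Frobenius. In the form $q(h)x^2+q(v_0)y^2$, the first term has even valuation and the second has odd valuation. So the form is anisotropic. If it represented $-m$ with $1\le m\le B$, then $-m\,q(h)$ would be a square modulo $\ell$, contrary to the choice of $\mathcal L$. ∎

## 4. Proofs

### 4.1 Proof of Theorem 1.2

**1.** By (H1), the class $L$ is big. Take $Y'$ and $R'$ from Proposition 2.3, and let $L'$ be the orthogonal projection of $L$ to $N(Y')_{\mathbb R}$. The orthogonal complement of $N(Y')$ in $N(Y)$ is negative definite, so $q(L')\ge q(L)>0$.

By the Lefschetz $(1,1)$-theorem, the class of a curve $C\subset Y'$ is $q(\gamma_C,\cdot)$ for some $\gamma_C\in N(Y')_{\mathbb Q}$. If $\bar C$ denotes the specialization of $C$, then
$$L'\cdot C=q(\gamma_C,L')=q(\gamma_C,L)=L\cdot\bar C\ge0.$$
Equality holds for $C=R'$. So $L'$ is nef and not ample on $Y'$. By (H4), there is $\delta\in N(Y')\subset N(Y)$ with $-B\le q(\delta)<0$ and $q(\delta,L)=q(\delta,L')=0$.

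**2.** The argument is modelled on [MY]. By (L2), the $B$-walls cut the cone $\Pi_0$ of (L1) into finitely many rational polyhedral cones $\Pi_j$ of full dimension. Call their $O^+(N(Y))$-translates *cells*. The interior of a cell meets no $B$-wall. By part 1, it is therefore either contained in the ample cone or disjoint from the nef cone.

Every point of $\operatorname{Nef}(Y)^+$ lies in a full-dimensional rational polyhedral cone $\Pi'\subset\operatorname{Nef}(Y)$. By (L1), $\Pi'$ is covered by the cells that meet it in a set with non-empty interior. So $\operatorname{Nef}(Y)^+$ is the union of the cells that it contains.

Choose an integral class $h_j$ in the interior of each $\Pi_j$. If $g\Pi_j\subset\operatorname{Nef}(Y)$, then $gh_j$ is ample of square $q(h_j)$. By Proposition 2.5, these classes form finitely many $\operatorname{Aut}(Y)$-orbits. Each of them arises from finitely many $g$, because the stabilizer of $h_j$ is finite.

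Hence the cells in $\operatorname{Nef}(Y)$ form finitely many $\operatorname{Aut}(Y)$-orbits. Apply (L3) to the convex hull of a set of representatives.

**3.** This follows from parts 1 and 2 and Proposition 3.1. ∎

### 4.2 Proof of Theorem 1.1

Put $X$ in a complete family. Then Theorem 1.2 applies to $X_{\mathfrak p}$ for all but finitely many $\mathfrak p$. We first prove two assertions.

**(a)** *There are only finitely many $\mathfrak p$ such that $\rho(X_{\mathfrak p})>\rho$, $\rho(X_{\mathfrak p})\ge3$ and $X_{\mathfrak p}$ has zero entropy.*

For such $\mathfrak p$, the discriminant of $N(X_{\mathfrak p})$ is bounded by Theorem 1.2(3). So is the discriminant of the negative definite lattice $h^\perp\subset N(X_{\mathfrak p})$. By Minkowski's second theorem, this lattice is rationally spanned by vectors of bounded square. One of them, say $\xi_{\mathfrak p}$, lies outside $N(X_{\bar K})_{\mathbb Q}$. By (H3), the Hilbert polynomials $\chi(\xi_{\mathfrak p}+jh)$ belong to a finite set.

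The part of the Picard scheme of the model with these Hilbert polynomials is of finite type over $\mathcal O$ [Kl]. It is unramified, because $h^1(\mathcal O)=0$ on all fibres. So it is finite étale away from finitely many primes. Away from those primes $\xi_{\mathfrak p}$ would come from $X_{\bar K}$, which is a contradiction.

**(b)** *Suppose that $X_{\bar K}$ has zero entropy and $\rho(X_{\mathfrak p})=\rho$. Then $X_{\mathfrak p}$ has zero entropy.*

Specialization identifies the two real Néron–Severi spaces, and $\operatorname{Nef}(X_{\mathfrak p})\subset\operatorname{Nef}(X_{\bar K})$. By (H4) and Proposition 3.1(1), the larger cone contains no irrational isotropic ray. An automorphism of $X_{\mathfrak p}$ of positive entropy would have a nef eigenvector spanning such a ray.

We now prove the three parts.

**1.** An automorphism of $X_{\bar K}$ of positive entropy reduces to an automorphism of positive entropy at all but finitely many primes. If $r$ is odd and $\rho\ge2$, then Proposition 3.2 gives $\rho(X_{\mathfrak p})\ge\rho+1\ge3$ for all but finitely many $\mathfrak p$, and (a) applies.

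**2.** Here $b_2$ is even, so $b_2\ge6$ and Proposition 3.4 applies. By (a), all but finitely many primes with $\rho(X_{\mathfrak p})\ge4$ lie in $\Sigma$.

In the other case of Proposition 3.4, the lattice $N(X_{\mathfrak p})$ has no $B$-walls. By Theorem 1.2(1), its nef cone is all of $\bar{\mathcal C}$. The boundary rays are irrational, because the lattice is anisotropic. By Theorem 1.2(2) and Proposition 3.1(1), some automorphism is loxodromic. Thus $\Sigma$ has density one.

**3.** For all but finitely many $\mathfrak p$, Proposition 3.2 shows that $\rho(X_{\mathfrak p})>\rho$ implies $\rho(X_{\mathfrak p})\ge\rho+2\ge3$. The statement now follows from (a) and (b).

The three parts cover all cases. In the first two, $\Sigma$ is clearly infinite. In the third, it is infinite by Proposition 3.3. ∎

### 4.3 Proof of Corollary 1.3

Let $U\subset Z$ be open and non-empty. By flatness, $U$ has a point with values in a number field $K$. This point extends to a map to $U$ from a non-empty open subset of $\operatorname{Spec}\mathcal O_K$. The pulled-back family is a model of a hyperkähler variety over $K$ with $b_2\ge5$. By Theorem 1.1, some of its closed fibres have positive entropy, and they lie over closed points of $U$. ∎
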